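\documentclass[10pt, a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem, hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\F}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\m}{\mathfrak{m}}

\title[Invariant Valuations and Singularities of Stacks]{Invariant Valuations and Relative Singularities of Algebraic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

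\begin{abstract}
Bongiorno proved that the stabiliser of a relatively log-canonical point of an algebraic stack is a finite extension of a torus, and that the local good moduli space at a relatively canonical point has stable points.
We give a short proof of both statements which needs neither semistable reduction nor resolution of singularities.
Its main step takes a valuation adapted to one nilpotent vector field and, by minimising over iterated derivatives, makes it invariant under the whole foliation.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Discrepancies are attached to valuations, so the most direct way to show that a singularity is bad is to write down a valuation which detects it.
We do this for the foliations associated with algebraic stacks.
The outcome is a short proof of the following theorem of Bongiorno (\cite[Main Theorem]{Bon26}).

\begin{mainthm}
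Fix an algebraically closed field $k$ of characteristic zero, and a normal algebraic stack $\X$ of finite type over $k$ whose diagonal is affine and whose generic stabilisers are finite.
Let $G$ be the stabiliser of a point $x \in \X(k)$.
\begin{enumerate}
\item If $\X$ is relatively log-canonical at $x$, then the identity component $G^{\circ}$ is a torus, and $x$ has an étale neighbourhood $\mathcal{U} = [\spec S / G]$ with a good moduli space $q : \mathcal{U} \to \spec S^G$.
\item If $\X$ is relatively canonical at $x$, then, in addition, some point of $\mathcal{U}$ is stable with respect to $q$.
\end{enumerate}
\end{mainthm}

The hypotheses mean that, for a smooth presentation $X \to \X$, the foliation $\T_{X/\X}$ is (log-)canonical at a point above $x$ (Definitions \ref{def:discrepancy} and \ref{def:relative}).
A point $y$ of $\mathcal{U}$ is \emph{stable} if it is the only point of $q^{-1}(q(y))$ (\cite[Definition 2.5]{ER21}).

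Part (1) comes from a statement about foliations, which need not be saturated or algebraically integrable.

\begin{theoremA}
Let $\F$ be a locally free foliation on a normal variety $X$ over $k$, and let $x \in X$ be a closed point with maximal ideal $\m$.
Suppose that some $\partial \in \F_x \setminus \m\F_x$ preserves $\m$ and is nilpotent on $\m/\m^2$.
Then $\F$ is not log-canonical at $x$.
\end{theoremA}

\subsection*{Motivation}

In rank one, Theorem A is half of the criterion of McQuillan and Panazzolo (\cite[Fact I.ii.4]{MP13}), and a single weighted blow-up proves it (\cite[Proposition 3.9]{CS26}).
The existing arguments in higher rank are much longer.

The proof of the Main Theorem in \cite{Bon26} constructs a rational quotient of $\X$, resolves its indeterminacy and applies functorial semistable reduction.
It then compares logarithmic foliations on the resulting Deligne--Mumford stack, at a point supplied by a fixed point theorem.

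The closest later work is by Belotto da Silva and Spicer, who characterise log-canonical locally free foliations on complex manifolds by their linear parts (\cite[Theorem 1.1]{BS26}).
In their setting, Theorem A is one direction of this characterisation.
They prove it by induction on the rank, using sequences of blow-ups, local splittings and a relative criterion for log-canonicity (see \cite[\S 1.3]{BS26}).
They also prove the converse, which we do not address.
Their theorem assumes a smooth ambient space, whereas $\X$ is only normal, and it does not concern stable points.

We show that the rank one construction, applied once, is enough in every rank and on every normal variety.
No induction on the rank, resolution or quotient map is involved.

\subsection*{Key Example}

Let $\mathrm{SL}_2$ act on $\mathbb{A}^4$ by two copies of its standard representation.
The foliation has basis
\[
\partial_1 = \sum_{i=1}^2 y_i \partial_{x_i}, \qquad
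\partial_2 = \sum_{i=1}^2 (x_i \partial_{x_i} - y_i \partial_{y_i}), \qquad
\partial_3 = \sum_{i=1}^2 x_i \partial_{y_i},
\]
and it kills $D = x_1 y_2 - x_2 y_1$.
A divisorial valuation has negative log-discrepancy exactly when it is positive on all the determinants $\det(\partial_i f_j / f_j)$.
For $(f_1, f_2, f_3) = (x_1, x_2, y_1)$, this determinant is $-D/(x_2 y_1)$.

The nilpotent field $\partial_1$ strictly increases the monomial valuation $v$ with $v(x_i) = 1$ and $v(y_i) = 2$.
But $\partial_3$ can decrease $v$, and the gain is lost: $v(D/(x_2 y_1)) = 0$.
Now let $w(f)$ be the least value of $v$ on a polynomial $f$ and all its iterated derivatives along the foliation.
Then $w(x_i) = w(y_i) = 1$, while $w(D)$ is still $3$.
Hence $w(D/(x_2 y_1)) = 1$, and it is $w$ which detects the singularity.

\subsection*{Main Ideas}

The proof follows the example.

\begin{enumerate}[itemsep=0.5em, label=\textnormal{(\Roman*)}]
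\item An additive subgroup of $G$ gives a vector field $\partial$ as in Theorem A (\S \ref{subsec:linear}).
\item A weighted blow-up gives a valuation $v$ which $\partial$ strictly increases (\S \ref{subsec:weighted}).
\item Minimising $v$ over iterated derivatives gives a valuation $w$.
Any lower bound for $v$ on an invariant ideal is also a lower bound for $w$ (\S \ref{subsec:invariant}).
\item We apply this to two families of invariant ideals.
One shows that $w$ is divisorial, and the other that its log-discrepancy is negative (\S \ref{subsec:proofA}).
\item Once $G^{\circ}$ is a torus, either its weights positively span the character space, which yields stable points, or a non-negative grading defines a valuation of negative discrepancy (\S \ref{subsec:canonical}).
\end{enumerate}

Several ideas are borrowed.
The reduction to additive subgroups and the use of \cite{AHR20} are as in \cite{Bon26}.
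Lemmas \ref{lem:smooth} and \ref{lem:linear} correspond to \cite[\S 1.6 and \S 1.8]{Bon26}, and we include their proofs.
Step (II) is the rank one argument of \cite{MP13, CS26}, written with a Rees algebra.
Step (III) is an infinitesimal version of the generic translate of a valuation under a group action, due to Sumihiro and to Luna and Vust (\cite{Sum74, LV83}).
Exponentiating derivations, as we do in that step, is the device of \cite{Sei66}.
The link between weights and closed orbits in Step (V) is classical invariant theory.
Our contribution is to use Steps (III) and (IV) to pass from rank one to any rank, and to obtain part (2) directly from the grading.

\subsection*{Notation and Assumptions}

The field $k$ is algebraically closed of characteristic zero, and varieties are integral.
Derivations, differentials and transcendence degrees are taken over $k$.
A \emph{valuation} of a finitely generated field $K/k$ is integer-valued and trivial on $k$, and we set $v(0) = \infty$.
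It may be trivial, and it need not surject onto $\mathbb{Z}$.
We write $\OO_v$ for its ring and $\kappa(v)$ for its residue field.
If $v$ is non-trivial, a uniformiser and lifts of a transcendence basis of $\kappa(v)$ are algebraically independent, so $\trdeg \kappa(v) \leq \trdeg K - 1$.
We call $v$ \emph{divisorial} when equality holds.

We quote the following results.

\begin{enumerate}[label=\textnormal{(F\arabic*)}]
\item \label{F:zariski} A valuation of $K$ is divisorial if and only if its ring is the local ring of a prime divisor on a normal model of $K$ (Zariski, see \cite[Lemma 2.45]{KM98}).
\item \label{F:seidenberg} A derivation of a Noetherian domain containing $\mathbb{Q}$, extended to the fraction field, preserves the normalisation (\cite{Sei66}).
\item \label{F:torus} A connected affine algebraic group with no non-trivial unipotent element is a torus (\cite[Corollary 11.5]{Bor91}).
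In characteristic zero, a non-trivial unipotent element lies in a subgroup isomorphic to $\mathbb{G}_a$.
\item \label{F:slice} Let $\X$ be an algebraic stack of finite type over $k$ with affine diagonal, and let $x \in \X(k)$ have linearly reductive stabiliser $G$.
Then there are an affine $G$-scheme $U$ of finite type, a fixed point $o \in U(k)$, and an affine étale morphism $[U/G] \to \X$ taking $o$ to $x$ (\cite[Theorem 1.1]{AHR20}).
\item \label{F:git} Let a linearly reductive group $G$ act on $U = \spec S$, of finite type over $k$.
Then $[U/G] \to \spec S^G$ is a good moduli space (\cite[Theorem 13.2]{Alp13}), and distinct closed orbits have distinct images in $\spec S^G$ (\cite[Chapter 1, \S 2]{MFK94}).
\end{enumerate}

The last two are used only after $G^{\circ}$ has been shown to be a torus.

\section{Singularities of Foliations on Schemes}
\label{sec:schemes}

We express discrepancies through Jacobian determinants (\S \ref{subsec:jacobians}), and use this to compare singularities along smooth morphisms (\S \ref{subsec:smooth}).
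The comparison serves only to change presentation.

Throughout this section, $x$ is a point, possibly not closed, of a normal variety $X$ with function field $K$, and $A = \OO_{X,x}$.
We fix a \emph{locally free foliation} $\F$, meaning a locally free subsheaf of $\T_X$ closed under the Lie bracket.

\subsection{Discrepancies and Jacobians}
\label{subsec:jacobians}

Choose a basis $\partial_1, \ldots, \partial_r$ of $\F_x$, and put
\[
\theta = \partial_1 \wedge \cdots \wedge \partial_r, \qquad
J(f_1, \ldots, f_r) = \langle \theta, df_1 \wedge \cdots \wedge df_r \rangle = \det(\partial_i f_j)
\]
for $f_j \in K$.
The $\partial_i$ are independent over $K$, so $J$ is not identically zero.

We recall the definitions of \cite[\S 1.4 and \S 1.5]{Bon26}.
Let $v$ be a divisorial valuation whose centre contains $x$, that is, with $A \subseteq \OO_v$.
Prime divisors on $X$ itself are allowed.
Scale $v$ so that a uniformiser $\pi$ has value $1$.
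The modules $\Omega_v = \Omega^1_{\OO_v}$ and $\Omega_v^{\log} = \Omega_v + \OO_v \, d\pi/\pi$ are lattices in $\Omega^1_K$.

\begin{definition}
\label{def:discrepancy}
Let $\Omega$ be $\Omega_v$ (resp.\ $\Omega_v^{\log}$).
Let $\theta_v$ generate the determinant of $(\F_x \otimes_A K) \cap \Omega^{\vee}$, and write $\theta = c\,\theta_v$ with $c \in K^{\times}$.
The \emph{discrepancy} (resp.\ \emph{log-discrepancy}) of $v$ is $-v(c)$.
The foliation is \emph{canonical} (resp.\ \emph{log-canonical}) at $x$ if this number is non-negative for every such $v$.
\end{definition}

\begin{lemma}
\label{lem:jacobian}
The discrepancy of $v$ is negative if and only if
\begin{equation}
\label{eq:can}
v(J(f_1, \ldots, f_r)) > 0 \quad \text{for all } f_j \in \OO_v.
\end{equation}
The log-discrepancy of $v$ is negative if and only if
\begin{equation}
\label{eq:lc}
v(J(f_1, \ldots, f_r)) > v(f_1) + \cdots + v(f_r) \quad \text{for all } f_j \in A \setminus \{0\}.
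\end{equation}
If $\F$ is canonical at $x$, it is log-canonical at $x$.
\end{lemma}

\begin{proof}
The submodule $(\F_x \otimes_A K) \cap \Omega^{\vee}$ of $\Omega^{\vee}$ is saturated, hence a direct summand.
So $\theta_v$ is part of a basis of $\Lambda^r \Omega^{\vee}$, and
\begin{equation}
\label{eq:min}
v(c) = \min \{ v(\langle \theta, \omega \rangle) : \omega \in \Lambda^r \Omega \}.
\end{equation}
Now $\Omega_v$ is generated by the $df$ with $f \in \OO_v$.
Likewise $\Omega_v^{\log}$ is generated by the $df/f$ with $f \in K^{\times}$, and $f \in A \setminus \{0\}$ suffices because $f \mapsto df/f$ turns quotients into differences.
This gives both criteria.
The last claim follows from \eqref{eq:min} and $\Omega_v \subseteq \Omega_v^{\log}$.
\end{proof}

Since $J \not\equiv 0$, the trivial valuation satisfies neither \eqref{eq:can} nor \eqref{eq:lc}.

\subsection{Smooth Morphisms}
\label{subsec:smooth}

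\begin{lemma}
\label{lem:smooth}
Let $p : X' \to X$ be a smooth morphism of normal varieties with $p(x') = x$, and let $\F' \subseteq \T_{X'}$ be the preimage of $p^*\F$ under $dp$.
Then $\F'$ is (log-)canonical at $x'$ if and only if $\F$ is (log-)canonical at $x$.
\end{lemma}

\begin{proof}
We mark the objects attached to $X'$ with a prime.
Choose $z_1, \ldots, z_m \in A'$ whose differentials form a basis of $\Omega^1_{A'/A}$.
The lifts of the $\partial_i$ which kill every $z_l$, followed by the $\partial/\partial z_l$, form a basis of $\F'_{x'}$.
For this basis,
\[
J'(f_1, \ldots, f_r, z_1, \ldots, z_m) = J(f_1, \ldots, f_r) \quad \text{for } f_j \in K.
\]

Suppose that $v'$, with $A' \subseteq \OO_{v'}$, has negative discrepancy (resp.\ log-discrepancy).
As $v'(z_l) \geq 0$, the restriction $v = v'|_K$ satisfies \eqref{eq:can} (resp.\ \eqref{eq:lc}).
In particular $v$ is non-trivial.
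It is divisorial, because the transcendence degree of $\kappa(v')$ over $\kappa(v)$ is at most that of $K'$ over $K$.
So $v$ has negative discrepancy (resp.\ log-discrepancy).

Conversely, let $v$ be divisorial with $A \subseteq \OO_v$.
The ring $A' \otimes_A \OO_v$ is faithfully flat and essentially smooth over $\OO_v$, and by flatness it embeds in $A' \otimes_A K \subseteq K'$.
Localise it at a minimal prime over $\pi$.
We obtain the ring of a divisorial valuation $v'$ of $K'$, which contains $A'$ and has uniformiser $\pi$.
Its module of (logarithmic) differentials is generated by that of $\OO_v$ and the $dz_l$.
On a wedge product of these generators, $\theta'$ vanishes unless every $dz_l$ occurs, and then it agrees up to sign with $\theta$ on the remaining factors.
By \eqref{eq:min}, $v'$ and $v$ have the same (log-)discrepancy.
\end{proof}

\section{Singularities of Foliations on Stacks}
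\label{sec:stacks}

We recall the foliation of a presentation (\S \ref{subsec:relative}) and relate its linear parts to the stabiliser (\S \ref{subsec:linear}).

Throughout this section, $\X$, $x$ and $G$ are as in the Main Theorem.

\subsection{Relative Singularities}
\label{subsec:relative}

A \emph{chart} at $x$ is a smooth morphism $X \to \X$ from a variety, necessarily normal, together with a point $\tilde{x} \in X$ above $x$.
Let $s, t : R = X \times_{\X} X \to X$ be the source and target of its groupoid, and let $e : X \to R$ be the identity section.
The sheaf
\[
\F = \T_{X/\X} = e^* \T_s
\]
is locally free, and $dt$ maps it to $\T_X$.
This is the Lie algebroid of $R$, so the image is closed under the bracket.
At a closed point, the kernel of the map from the fibre of $\F$ to the Zariski tangent space is the Lie algebra of the stabiliser.
Generic stabilisers being finite, $\F \to \T_X$ is injective, and $\F$ is a locally free foliation.

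\begin{definition}
\label{def:relative}
The stack $\X$ is \emph{relatively (log-)canonical} at $x$ if $\F$ is (log-)canonical at $\tilde{x}$ for some chart.
\end{definition}

The condition then holds for every chart.
Indeed, the fibre product of two charts over $\X$ has a point above both marked points, and Lemma \ref{lem:smooth} applies to the two projections near that point.

\subsection{Linear Parts}
\label{subsec:linear}

\begin{lemma}
\label{lem:linear}
Suppose that $G$ contains $\mathbb{G}_a$.
Then there is a chart with $\tilde{x}$ closed, and an element $\partial \in \F_{\tilde{x}} \setminus \m \F_{\tilde{x}}$ which preserves the maximal ideal $\m$ of $A = \OO_{X, \tilde{x}}$ and is nilpotent on $\m/\m^2$.
\end{lemma}

\begin{proof}
Among the charts with $\tilde{x}$ closed, take one of least relative dimension $r$.
Then $\F_{\tilde{x}}$ preserves $\m$.
For if $\xi f$ were a unit, with $\xi \in \F_{\tilde{x}}$ and $f \in \m$, the Jacobian criterion would make $\{f = 0\} \to \X$ smooth at $\tilde{x}$ of relative dimension $r - 1$.

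Thus $\Lie G = \F_{\tilde{x}}/\m\F_{\tilde{x}}$, and the group $G = s^{-1}(\tilde{x}) \cap t^{-1}(\tilde{x})$, which is smooth in characteristic zero, has dimension $r$.
Both fibres are smooth of dimension $r$, so $G$ is open in each of them.
For $g \in G(k)$, the maps $ds$ and $dt$ are therefore isomorphisms $T_g R / T_g G \to T_{\tilde{x}} X$.
Put $\rho(g) = dt \circ ds^{-1}$.
We have $\rho(g)\tau = \tau'$ exactly when $g$ lifts to a $k[\varepsilon]$-valued arrow from $\tau$ to $\tau'$.
Arrows compose, so $\rho$ is a homomorphism.

Let $y_1, \ldots, y_n$ be minimal generators of $\m$.
Near any point of $G$, the $s^* y_j$ generate the ideal of $G$ in $R$, so there are regular functions $\rho_{ij}$ with
\begin{equation}
\label{eq:rho}
t^* y_i = \sum_j \rho_{ij} \, s^* y_j.
\end{equation}
Their restrictions to $G$ are the matrix entries of $\rho$, which is thus an algebraic representation.

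An element $\partial \in \F_{\tilde{x}}$ is a derivation $\tilde{\partial} : \OO_{R, e(\tilde{x})} \to A$ along $e$ which kills $s^* A$, and it acts on $A$ by $\partial f = \tilde{\partial}(t^* f)$.
From \eqref{eq:rho} we get $\partial y_i = \sum_j \tilde{\partial}(\rho_{ij}) \, y_j$.
So $\partial$ acts on $\m/\m^2$ by the transpose of $d\rho(\bar{\partial})$, where $\bar{\partial}$ is its class in $\Lie G$.
Choose $\partial$ so that $\bar{\partial}$ spans $\Lie \mathbb{G}_a$.
Algebraic representations of $\mathbb{G}_a$ are unipotent, hence $d\rho(\bar{\partial})$ is nilpotent.
\end{proof}

\section{Construction of an Invariant Valuation}
\label{sec:valuation}

We prove Theorem A by carrying out Steps (II)--(IV) of the introduction.

Throughout this section, $X$, $x$, $\F$ and $\partial$ are as in Theorem A, and $A = \OO_{X,x}$ has fraction field $K$.
By Nakayama's lemma, $\F_x$ has a basis $\partial_1, \ldots, \partial_r$ with $\partial_1 = \partial$.
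An ideal of $A$ is \emph{invariant} if every element of $\F_x$ preserves it.
By the Leibniz rule, this can be checked on generators of the ideal.

\subsection{A Weighted Blow-up}
\label{subsec:weighted}

\begin{lemma}
\label{lem:weighted}
There are a valuation $v$ of $K$ with $A \subseteq \OO_v$, and an integer $C$, such that
\[
v(\partial f) \geq v(f) + 1 \quad \text{and} \quad v(\delta f) \geq v(f) - C
\]
for all $f \in A$ and all $\delta \in \Der(A)$.
\end{lemma}

\begin{proof}
By nilpotence, $\m$ has generators $y_1, \ldots, y_n$ with $\partial y_i \in (y_{i+1}, \ldots, y_n) + \m^2$.
Give $y_i$ the weight $n + i$, and form the extended Rees algebra
\[
B = A\left[ u, \frac{y_1}{u^{n+1}}, \ldots, \frac{y_n}{u^{2n}} \right] \subseteq K(u).
\]
Extend derivations of $K$ to $K(u)$ by letting them kill $u$.
Then $u^{2n} \delta$ preserves $B$ for every $\delta \in \Der(A)$.
So does $u^{-1} \partial$.
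Indeed, $\partial A = \partial(k + \m) \subseteq \m \subseteq uB$, and $\partial y_i \in u^{n+i+1} B$ because $y_j \in u^{n+j} B$ and $\m^2 \subseteq u^{2n+2} B$.

In an element of $B$, the negative powers of $u$ have coefficients in $\m$.
So $u$ is not a unit of $B$, nor of its normalisation, which is finite over $B$.
Localising the normalisation at a minimal prime over $u$ gives a discrete valuation ring $V \supseteq B$, whose valuation $v$ satisfies $v(u) \geq 1$.

Let $\eta$ be a derivation of $B$ with $\eta u = 0$.
It preserves $V$ by \ref{F:seidenberg}.
For $f \in K(u)^{\times}$, the element $h = f^{v(u)} / u^{v(f)}$ is a unit of $V$, so
\[
v(u) \cdot \frac{\eta f}{f} = \frac{\eta h}{h} \in V.
\]
The integer $v(u)$ is invertible in $k$, hence $v(\eta f) \geq v(f)$.
Taking $\eta = u^{-1}\partial$ and $\eta = u^{2n}\delta$ shows that $v|_K$ has the required properties, with $C = 2n \, v(u)$.
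\end{proof}

\subsection{Minimising over Derivatives}
\label{subsec:invariant}

\begin{construction}
\label{cons:w}
Let $v$ be as in Lemma \ref{lem:weighted}.
For $\alpha \in \mathbb{Z}_{\geq 0}^r$, write $\partial^{\alpha} = \partial_1^{\alpha_1} \cdots \partial_r^{\alpha_r}$.
For $f \in A$ and $n \in \mathbb{Z}$, set
\[
w(f) = \min_{\alpha} v(\partial^{\alpha} f), \qquad I_n = \{ f \in A : w(f) \geq n \}.
\]
\end{construction}

\begin{lemma}
\label{lem:invariant}
The function $w$ extends to a valuation of $K$ with $A \subseteq \OO_w$.
Moreover, $I_n$ is the largest invariant ideal of $A$ on which $v \geq n$.
\end{lemma}

\begin{proof}
By the Leibniz rule, the Taylor expansion
\[
A \to \OO_v[[z_1, \ldots, z_r]], \qquad
f \mapsto \exp(z_1 \partial_1) \cdots \exp(z_r \partial_r) f = \sum_{\alpha} \frac{\partial^{\alpha} f}{\alpha!} \, z^{\alpha}
\]
is an injective ring homomorphism.
The least value of $v$ on the coefficients of a series is a valuation on $\OO_v[[z_1, \ldots, z_r]]$, since $\kappa(v)[[z_1, \ldots, z_r]]$ is a domain.
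Its pullback to $A$ is $w$, which proves the first claim.

Every composite of elements of $\F_x$ is an $A$-linear combination of the $\partial^{\alpha}$.
This follows by induction on the length: as $\F_x$ is closed under the bracket, swapping adjacent factors or moving a coefficient to the left only introduces shorter composites.
Hence $f \in I_n$ if and only if $v \geq n$ on $f$ and on all its iterated derivatives along $\F_x$.
This is the second claim.
\end{proof}

\subsection{Recognising Divisorial Valuations}
\label{subsec:divisorial}

\begin{lemma}
\label{lem:divisorial}
Let $w$ be a non-trivial valuation of $K$.
Suppose there is an integer $C$ with $w(\delta f) \geq w(f) - C$ for all $f \in A$ and $\delta \in \Der(A)$.
Then $w$ is divisorial.
\end{lemma}

\begin{proof}
The inequality extends to all $f \in K$, as $f \mapsto \delta f / f$ turns quotients into differences.
Every derivation $\delta$ of $K$ is a $K$-multiple of a derivation of $A$, so $w$ is bounded below on $\delta(\OO_w)$.

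Let $\pi$ be a uniformiser, and let $b_1, \ldots, b_l \in \OO_w$ lift a transcendence basis of $\kappa(w)$.
If $l + 1 < \trdeg K$, some non-zero derivation $\delta$ of $K$ kills $\pi, b_1, \ldots, b_l$.
Multiply $\delta$ by a power of $\pi$ so that the least value of $w$ on $\delta(\OO_w)$ is $0$.
Then $\delta$ preserves $\OO_w$ and $\pi \OO_w$, and induces a non-zero derivation of $\kappa(w)$ which kills a transcendence basis.
In characteristic zero there is no such derivation.
\end{proof}

\subsection{Proof of Theorem A}
\label{subsec:proofA}

\begin{proof}[Proof of Theorem A]
Let $w$ and $I_n$ be as in Construction \ref{cons:w}.
Fix integers $n_1, \ldots, n_r$ with sum $N$, and consider the ideal
\[
\mathfrak{a} = \bigl( J(f_1, \ldots, f_r) : f_j \in I_{n_j} \bigr) \subseteq A.
\]
In the matrix $(\partial_i f_j)$, the entries of column $j$ lie in $I_{n_j}$, so they have $v \geq n_j$.
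In the first row, Lemma \ref{lem:weighted} improves this to $v \geq n_j + 1$.
Thus $v \geq N + 1$ on $\mathfrak{a}$.

The ideal $\mathfrak{a}$ is invariant.
Indeed, given $\xi \in \F_x$, write $[\xi, \partial_i] = \sum_l c_{il} \partial_l$ with $c_{il} \in A$.
Differentiating the determinant gives
\[
\xi J(f_1, \ldots, f_r) = \Bigl( \sum_i c_{ii} \Bigr) J(f_1, \ldots, f_r) + \sum_j J(f_1, \ldots, \xi f_j, \ldots, f_r),
\]
and $\xi f_j \in I_{n_j}$.
By Lemma \ref{lem:invariant}, $\mathfrak{a} \subseteq I_{N+1}$.
Taking $n_j = w(f_j)$, we see that $w$ satisfies \eqref{eq:lc}.
In particular, $w$ is non-trivial.

Next fix an integer $n$, and consider the ideal
\[
\mathfrak{b} = \bigl( \delta f : \delta \in \Der(A), \ f \in I_n \bigr) \subseteq A.
\]
By Lemma \ref{lem:weighted}, $v \geq n - C$ on $\mathfrak{b}$.
This ideal is invariant too, because $\xi(\delta f) = [\xi, \delta] f + \delta(\xi f)$.
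Hence $\mathfrak{b} \subseteq I_{n - C}$.
As $n$ was arbitrary, $w$ is divisorial by Lemma \ref{lem:divisorial}.

The centre of $w$ contains $x$, and its log-discrepancy is negative by Lemma \ref{lem:jacobian}.
\end{proof}

\section{Proof of Main Theorem}
\label{sec:main}

Part (1) now follows at once (\S \ref{subsec:logcanonical}), and it reduces part (2) to a question about graded rings (\S \ref{subsec:canonical}).

Throughout this section, $\X$, $x$ and $G$ are as in the Main Theorem.

\subsection{Log-canonical Singularities}
\label{subsec:logcanonical}

\begin{proof}[Proof of part (1)]
The group $G$ is affine, since the diagonal of $\X$ is.
If it contained $\mathbb{G}_a$, Lemma \ref{lem:linear} and Theorem A would give a chart whose foliation is not log-canonical at $\tilde{x}$, contrary to the hypothesis.
So $G^{\circ}$ is a torus by \ref{F:torus}, and $G$ is linearly reductive.
Now \ref{F:slice} gives an étale neighbourhood $\mathcal{U} = [U/G]$ of $x$, where $U = \spec S$ has a fixed point $o$ above $x$.
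By \ref{F:git}, $q : \mathcal{U} \to \spec S^G$ is a good moduli space.
\end{proof}

\subsection{Canonical Singularities}
\label{subsec:canonical}

\begin{proof}[Proof of part (2)]
Part (1) applies by Lemma \ref{lem:jacobian}.
Let $U = \spec S$ and $o$ be any choice as in its proof, and put $T = G^{\circ}$.
The scheme $U$ is smooth over $\X$, hence normal.
Its connected component through $o$ is therefore integral.
This component is $G$-stable and is the preimage of an open and closed subset of $\spec S^G$, so we may assume that $S$ is a domain.
Then $(U, o)$ is a chart, and its foliation $\F$ is canonical at $o$.
Since $\mathcal{U} \to \X$ is étale, $\F = \Lie T \otimes \OO_U$.

Choose non-zero $T$-eigenvectors $h_1, \ldots, h_n$ which generate the algebra $S$.
Let $\chi_1, \ldots, \chi_n$ be their weights in the character lattice $M$.
We claim that
\begin{equation}
\label{eq:cone}
\mathbb{Q}_{\geq 0} \, \chi_1 + \cdots + \mathbb{Q}_{\geq 0} \, \chi_n = M \otimes \mathbb{Q}.
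\end{equation}

If not, some non-zero cocharacter $\lambda$ pairs non-negatively with every $\chi_i$, and so defines a grading $S = \bigoplus_{m \geq 0} S_m$.
Take a basis $\partial_1, \ldots, \partial_r$ of $\Lie T$ in which $\partial_1$ is the derivative of $\lambda$.
Then $\partial_1$ is multiplication by $m$ on $S_m$.
The grading is non-trivial, because $\F \to \T_U$ is injective.
Inverting the non-zero homogeneous elements of $S$ therefore gives $K_0[\pi, \pi^{-1}]$, where $K_0$ is the field of fractions of degree zero and $\pi$ is a homogeneous fraction of least positive degree.

For $f \in S \setminus \{0\}$, let $v(f)$ be the lowest degree occurring in $f$.
This is a multiple of the $\pi$-adic valuation of $K_0(\pi)$, so it is divisorial.
Its centre is cut out by the homogeneous elements of positive degree, and these vanish at the fixed point $o$.
Each $\partial_i$ preserves every $S_m$, so $v(\partial_i f) \geq v(f)$ for $f \in S$, and hence for $f \in K_0(\pi)$.
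Moreover, $\partial_1 = (\deg \pi) \, \pi \, \partial/\partial \pi$ maps $\OO_v = K_0[\pi]_{(\pi)}$ into $\pi \OO_v$.
For $f_j \in \OO_v$, the matrix $(\partial_i f_j)$ thus has entries in $\OO_v$ and first row in $\pi\OO_v$.
So \eqref{eq:can} holds and $v$ has negative discrepancy.
This contradiction proves \eqref{eq:cone}.

By \eqref{eq:cone}, $-\sum_i \chi_i$ is a non-negative rational combination of the $\chi_i$.
Hence $\sum_i m_i \chi_i = 0$ for some positive integers $m_i$.
The product $h = \prod_i h_i^{m_i}$ is $T$-invariant, and
\[
H = \prod_{g \in G/T} g \cdot h
\]
is a non-zero element of $S^G$.
No $h_i$ vanishes at a point where $H \neq 0$.
The $T$-stabiliser of such a point lies in $\bigcap_i \ker \chi_i$, which is finite by \eqref{eq:cone}.
So its $G$-stabiliser is finite as well.

Pick $y \in U(k)$ with $H(y) \neq 0$, and let $F$ be the fibre of $U \to \spec S^G$ through $y$.
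The function $H$ is constant on $F$, so every orbit in $F$ has dimension $\dim G$.
As $F$ is closed and the boundary of an orbit consists of orbits of smaller dimension, all these orbits are closed.
By \ref{F:git}, $F$ is a single orbit.
The image of $y$ in $\mathcal{U}$ is therefore stable.
\end{proof}

\end{document}
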